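\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ti}{\mathrm{t}}
\newcommand{\fr}{\mathrm{f}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Variance, size, and extended formulations:\\ sharp bounds for spanning trees and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faenza, Fiorini, Grappe and Tiwary identified the extended formulations of a polytope with the randomized protocols that compute its slack matrix in expectation. For the spanning tree and perfect matching polytopes of $K^n$, they proved that such a protocol exchanges $\Omega(n(1-\sigma^2))$ bits if its normalized variance is $\sigma^2$. In this paper, we replace this bound by sharp ones. For the spanning tree polytope, the optimal number of bits is $\Theta\big(\lg n+n\lg(2+\sigma^2)/(1+\sigma^2)\big)$ for every $\sigma^2\geqslant0$, and it is $(\frac12+o(1))\,n\lg(\sigma^2)/\sigma^2$ whenever $1\ll\sigma^2\ll n$. In particular, polynomial size requires variance $\Omega(n)$, so Martin's formulation has optimal variance up to a constant factor. For the perfect matching polytope, vanishing variance forces $(\frac12-o(1))n$ bits, and a matching protocol shows that the constant $\frac12$ is best possible.
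\end{abstract}

\section{Introduction}

A polytope with many facets is sometimes the projection of a polyhedron with few facets. Such a polyhedron is an \emph{extension} of the polytope, and its number of facets is its \emph{size}. Yannakakis~\cite{Y} proved that the least size of an extension is the nonnegative rank of the slack matrix. He also observed that a deterministic $c$-bit protocol for this matrix gives an extension of size at most $2^c$.

Faenza, Fiorini, Grappe and Tiwary~\cite{FFGT} turned this observation into an equivalence by allowing randomized protocols that are correct in expectation. They measured the randomness of a protocol by its \emph{normalized variance} $\sigma^2$. Writing $c(S,\sigma^2)$ for the number of bits needed to compute a matrix $S$ with normalized variance at most $\sigma^2$, one obtains a nonincreasing function of $\sigma^2$. It starts at the deterministic complexity of $S$ and ends at the logarithm of its nonnegative rank. For the slack matrices $\ST_n$ and $\PM_n$ of the spanning tree and perfect matching polytopes of the complete graph $K^n$, they bounded this function from below by $\Omega(n(1-\sigma^2))$, through a reduction from set disjointness.

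Later work has concentrated on unrestricted variance. Rothvo\ss~\cite{R} proved that every extension of the perfect matching polytope has size $2^{\Omega(n)}$, with a small unspecified constant in the exponent; see also~\cite{BP}. The best known upper bound is still $2^{n/2}\mathrm{poly}(n)$~\cite{FFGT}; see also~\cite{Sz}. For the spanning tree polytope, Pelleriti and Pokutta~\cite{PP} recently showed that Martin's $O(n^3)$-size formulation~\cite{M} is nearly optimal. The protocol behind that formulation has variance $n-2$. For smaller variance, we know of no lower bound for $\ST_n$ beyond what the reduction of~\cite{FFGT} yields. This is $\Omega(n/(1+\sigma^2))$, once Chebyshev's inequality is replaced by Cauchy--Schwarz. The reduction can give no more, because sampling a block of coordinates computes the size of an intersection with $O(\lg n+n/(1+\sigma^2))$ bits.\footnote{We write $\lg$ for the binary logarithm and $\ln$ for the natural one.}

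\paragraph{Our contribution} We prove sharp forms of the variance theorem of~\cite{FFGT} for both polytopes.

\begin{itemize}
\item We determine the whole tradeoff for the spanning tree polytope. Uniformly in $\sigma^2\geqslant0$,
\[
c(\ST_n,\sigma^2)=\Theta\left(\lg n+\frac{n\lg(2+\sigma^2)}{1+\sigma^2}\right).
\]
Thus the threshold for polynomial size is $\sigma^2=\Theta(n)$.

\item We find the leading constant everywhere except at the two ends of the range. If $\sigma^2\to\infty$ and $\sigma^2=o(n)$, then
\[
c(\ST_n,\sigma^2)=\left(\frac12+o(1)\right)\frac{n\lg\sigma^2}{\sigma^2}.
\]

\item We find the exponent that small variance forces for the perfect matching polytope. If $\sigma\to0$ and $\sigma\sqrt n/\lg n\to\infty$, then $c(\PM_n,\sigma^2)=(\frac12+o(1))n$. In contrast, $c(\PM_n,0)=n-O(\lg n)$.
\end{itemize}

Section~\ref{sec:prelim} collects definitions and tools. The protocols are in Section~\ref{sec:upper}. The lower bounds are in Section~\ref{sec:lower}, where the results above appear as Theorems~\ref{thm:pm} and~\ref{thm:st}.

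Several ideas come from earlier work. The chain rule arguments follow the information method of Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS}. Braverman and Moitra~\cite{BM} used that method for small advantages, and Braverman, Garg, Pankratov and Weinstein~\cite{BGPW} used it for exact leading constants. Hypercontractivity was applied to random matchings by Gavinsky, Kempe, Kerenidis, Raz and de Wolf~\cite{GKKRW}. Our logarithmic factor resembles the one in P\u{a}tra\c{s}cu's bound for lopsided disjointness~\cite{P}. There it is caused by inputs of unequal size, and here by a small probability of success.

\section{Preliminary definitions and results}\label{sec:prelim}

\subsection{Protocols, factorizations and variance}

We use the model of~\cite{FFGT}. Alice holds a row $x$ and Bob a column $y$ of a nonnegative matrix $S$. A \emph{protocol} is a finite binary tree, each node of which belongs to one player. At an internal node the owner either moves to a child or stops with value $0$, with probabilities depending on the owner's input. At a leaf the owner outputs a nonnegative value depending on that input. The \emph{complexity} is the height of the tree.

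The protocol \emph{computes $S$ in expectation} if its value $\xi$ has mean $S(x,y)$ on every input. Its \emph{normalized variance} is the maximum of $\mathrm{Var}(\xi)/S(x,y)^2$ over the positive entries of $S$. We let $c(S,\sigma^2)$ be the least complexity of a protocol computing $S$ in expectation with normalized variance at most $\sigma^2$.

\begin{theorem}[Faenza et al.~\cite{FFGT}]\label{thm:ffgt}
With no restriction on the variance, the least complexity of a protocol computing a nonzero matrix $S\geqslant0$ in expectation is $\lceil\lg\mathrm{rank}_+(S)\rceil$.
\end{theorem}

The \emph{outcome} $\Pi$ of an execution records the node where it stops and whether the value is zero. Let $\cZ$ be the set of outcomes with value zero.

\begin{lemma}\label{lem:outcomes}
Consider a protocol of complexity $c$ that computes $S$ in expectation with normalized variance at most $\sigma^2$. It has at most $2^{c+2}$ outcomes. Each outcome $\pi$ has probability $a_\pi(x)b_\pi(y)$, for some functions $a_\pi,b_\pi$ with values in $[0,1]$. The probability that $\Pi\notin\cZ$ is zero if $S(x,y)=0$, and at least $1/(1+\sigma^2)$ otherwise.
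\end{lemma}

\begin{proof}
The tree has fewer than $2^{c+1}$ nodes. The probability of an outcome is a product of transition probabilities and of a final stopping probability or indicator. Each factor depends on one input only. A nonnegative variable of mean zero vanishes. If $S(x,y)>0$, Cauchy--Schwarz gives $\PP(\xi>0)\geqslant(\E\xi)^2/\E\xi^2\geqslant1/(1+\sigma^2)$.
\end{proof}

\subsection{The two slack matrices}

For a nonempty set $U\subseteq[n]$ and a spanning tree $T$ of $K^n$, let $\ST_n(U,T)$ be the number of components of $T[U]$ minus one. For $n$ even, an odd set $U\subseteq[n]$ and a perfect matching $M$, let $\PM_n(U,M)=|\delta(U)\cap M|-1$. Here $\delta(U)$ is the set of \emph{crossing} edges, those with exactly one end in $U$.

Up to zero rows and repeated rows, these are the two slack matrices without their nonnegativity rows. Alice can flag a nonnegativity row with one bit and then name its edge. So our asymptotic statements hold equally for the full slack matrices.

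We assume $n\geqslant3$. The submatrix of $\ST_n$ indexed by pairs and stars has rank $n$, so Theorem~\ref{thm:ffgt} gives
\begin{equation}\label{eq:rank}
c(\ST_n,\sigma^2)\geqslant\lg n .
\end{equation}

\subsection{Information and Fourier analysis}

Mutual information $\MI$ and relative entropy $\KL$ are measured in nats. For distributions $P,Q$ on a finite set and a real function $g$, the variational formula for relative entropy gives
\begin{equation}\label{eq:dv}
\E_Pg\leqslant\KL(P\|Q)+\ln\E_Qe^g\leqslant\KL(P\|Q)+\E_Q(e^g-1).
\end{equation}
The Hellinger distance $d=\|\sqrt P-\sqrt Q\|_2$ satisfies $d^2\leqslant\KL(P\|Q)$. Since $P-Q=(\sqrt P-\sqrt Q)^2+2\sqrt Q(\sqrt P-\sqrt Q)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:hel}
|\E_Pg-\E_Qg|\leqslant d^2\|g\|_\infty+2d\sqrt{\E_Qg^2}.
\end{equation}

For $f:\{\pm1\}^W\to\mathbb R$ we write $f=\sum_{I\subseteq W}\hat f(I)\chi_I$, where $\chi_I(z)=\prod_{v\in I}z_v$. A \emph{density} is a nonnegative function of mean $1$ under the uniform measure. We use Bonami's inequality: $\|g\|_q\leqslant(q-1)^{k/2}\|g\|_2$ if $g$ has degree at most $k$ and $q\geqslant2$~\cite[Chapter~9]{OD}. The next lemma gives the forms of the level-$k$ inequality and of Chang's lemma~\cite{Ch} that we need.

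\begin{lemma}\label{lem:fourier}
Let $f$ be a density with $f\leqslant e^m$, where $m\geqslant1$, and let $k\geqslant1$.
\begin{enumerate}
\item[(i)] $\sum_{|I|=k}\hat f(I)^2\leqslant e^2m^k$.
\item[(ii)] For $\zeta>0$, the sets $I$ with $|I|\leqslant k$ and $|\hat f(I)|>\zeta$ cover at most $e^2km/\zeta^2$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the degree-$k$ part of $f$, and let $q=m+1$. Then
\[
\|g\|_2^2=\E fg\leqslant\|f\|_{q/(q-1)}\|g\|_q\leqslant e^{m/q}m^{k/2}\|g\|_2,
\]
which proves (i). For (ii), cover the union by such sets $I_1,\dots,I_t$, each containing an element outside the previous ones. The signs $\chi_{I_1},\dots,\chi_{I_t}$ are uniform and independent. Applying (i) with $k=1$ to the conditional expectation of $f$ given these signs yields $t\zeta^2\leqslant e^2m$.
\end{proof}

\section{Protocols with prescribed variance}\label{sec:upper}

\subsection{The spanning tree polytope}

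As in~\cite{FFGT}, Alice begins by naming a vertex of $U$, and Bob roots $T$ there. Call an edge \emph{bad} if its child is in $U$ and its parent is not. The slack $\ell=\ST_n(U,T)$ is the number of bad edges. Recall that a set of at most $k\leqslant n$ vertices can be sent with $k\lg(en/k)+1$ bits.

Fix a partition of $[n]$ into $q\leqslant n$ classes of size at most $\lceil n/q\rceil$. Bob names a uniformly random class and sends the set of parents of its vertices. Alice says which vertices of these two sets lie in $U$. Bob outputs $q$ times the number of bad edges whose child is in the class. This value has mean $\ell$ and never exceeds $q\ell$, so its normalized variance is at most $q-1$. The choice $q=\min\{n,\lfloor1+\sigma^2\rfloor\}$ proves the following.

\begin{proposition}\label{prop:simple}
For all $\sigma^2\geqslant0$, we have $c(\ST_n,\sigma^2)=O\big(\lg n+n\lg(2+\sigma^2)/(1+\sigma^2)\big)$.
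\end{proposition}

A factor of two can be saved by exploring edges only from the smaller of $U$ and its complement. Fix an integer $D\geqslant4$, and let $q$ and $n/q$ tend to infinity. Alice tells Bob whether $|U|\leqslant n/2$. Bob then partitions the edges of $T$ into numbered \emph{bundles}, possibly empty. Each bundle is a star with at most $D$ edges, which join its \emph{base} to its \emph{ends}.

\begin{itemize}
\item If $|U|\leqslant n/2$, bundle $v\in[n]$ has base $v$ and consists of the edge from $v$ to its parent, if any. A bundle is \emph{live} if its base is in $U$.
\item If $|U|>n/2$, the edges from each vertex $v$ to its children are split into bundles of size $D$ and one smaller bundle, all with base $v$. The smaller bundle gets the number $v$. The full bundles, of which there are at most $n/D$ in total, are numbered from $n+1$ on. A bundle is \emph{live} if its base is not in $U$.
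\end{itemize}

In both cases the live bundles contain all bad edges, and at most $n/2+\ell$ edges in all. In the second case this holds because each of their edges is bad or has its child outside $U$.

Pad with empty bundles and arrange the bundles, in order, in $R=\lceil(1+1/D)n/q\rceil\leqslant2n/q$ rows of length $q$. Index the rows by distinct vectors $u\in\{0,1\}^{\lceil\lg R\rceil}$. Alice sends independent uniform elements $s_0,\dots,s_{\lceil\lg R\rceil}$ of $\mathbb Z_q$. In row $u$, the bundle in position $s_0+\sum_iu_is_i$ is \emph{selected}. These positions are uniform and three-wise independent. Indeed, for distinct $u,u',u''$, changing the signs of some coordinates turns $u'-u$ and $u''-u$ into distinct nonzero $0/1$ vectors, and two such vectors have a $2\times2$ minor equal to $\pm1$.

Bob sends the set of bases of the nonempty selected bundles numbered above $n$. It has at most $n/(Dq)+2$ elements. Alice now knows all the relevant bases and says which lie in $U$. Let $Y$ be the set of ends of the selected live bundles, and put
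\[
k=\left\lceil\left(\frac12+\frac2D\right)\frac nq\right\rceil,\qquad t=\max\{1,\lceil|Y|/k\rceil\}\leqslant4D.
\]
Bob splits $Y$ into $t$ parts of size at most $k$ and sends a uniformly random part. Alice says which of its vertices lie in $U$. Bob's output $\xi$ is $qt$ times the number of bad edges in selected bundles whose end is in this part.

Each bad edge contributes exactly $1$ to $\E\xi$, so $\E\xi=\ell$. If $X\leqslant\ell$ is the number of bad edges in selected bundles, then
\[
\E\xi^2\leqslant q^2\,\E[tX^2]\leqslant q^2\ell\,\E[tX]=q\ell\sum_{e\text{ bad}}\E[t\mid\text{the bundle of $e$ is selected}].
\]
Suppose that $\ell\leqslant n/D$, and condition on one bundle being selected. The number of edges in selected live bundles then has mean at most $D+(1/2+1/D)n/q$, and variance at most $D^2R$ by three-wise independence. By Chebyshev's inequality it exceeds $k$ with probability $o(1)$. Hence $\E\xi^2\leqslant(1+o(1))q\ell^2$. If instead $\ell>n/D$, then $\xi\leqslant qtDR\leqslant8D^3\ell$, so that $\E\xi^2\leqslant8D^3\ell^2\leqslant q\ell^2$.

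Bob's two sets cost at most $(1/2+3/D+o(1))(n/q)\lg q$ bits. All other messages cost $O(\lg n+\lg R\lg q+n/q)=o((n/q)\lg q)$ bits. We take $q=\lfloor(1-1/D)\sigma^2\rfloor$. Since $D$ is arbitrary, this proves the next bound.

\begin{proposition}\label{prop:sharp}
If $\sigma^2\to\infty$ and $\sigma^2=o(n)$, then $c(\ST_n,\sigma^2)\leqslant(\frac12+o(1))\,n\lg(\sigma^2)/\sigma^2$.
\end{proposition}

\subsection{The perfect matching polytope}

We show that the exponent $1/2$ of~\cite{FFGT} can be reached with vanishing variance. Let $0<\sigma\leqslant1$, $t=\lceil\sqrt n/\sigma\rceil$ and $\ell=|\delta(U)\cap M|$.

A uniformly random perfect matching $N$ forms a Hamiltonian cycle with $M$ with probability $\prod_{i=2}^{n/2}\frac{2i-2}{2i-1}\geqslant2/n$. By a union bound, some fixed list of $O(n^2\lg n)$ perfect matchings contains such an $N$ for every $M$. Bob names one. Alice then uses $n/2$ bits to say which edges of $N$ are crossing.

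First, the players find a crossing edge $e_0\in M$. A path has an odd number of crossing edges exactly when one of its ends is in $U$ and the other is not. Thus, by asking about the ends of a path on the cycle, Bob learns the parity of the number of its crossing edges that belong to $M$. This parity is odd for the whole cycle, so bisection finds $e_0$ with $O(\lg^2n)$ bits.

Next, Bob lists the sets that are consistent with Alice's $n/2$ bits and are crossed by at most $t$ edges of $M$. There are $K\leqslant2n^t$ such candidates. View them as $n$-bit integers. The product of their pairwise differences has at most $nK^2$ prime factors, so they are distinct modulo some prime with $O(t\lg n)$ bits. Bob sends this prime and Alice returns the residue of $U$. Let $M'\subseteq M$ consist of $e_0$ and of the edges crossing the candidate with that residue, if there is one.

Finally, Bob sends $M'$ and learns the number $\ell'\geqslant1$ of its edges that cross $U$. He also sends $t$ independent uniform edges of $M\setminus M'$, if this set is nonempty, and learns the number $X$ of crossing edges among them. He outputs $\ell'-1+|M\setminus M'|X/t$.

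The output is nonnegative and has mean $\ell-1$. If $\ell\leqslant t$, then $U$ is a candidate and the output is exact. Otherwise the variance is at most $n(\ell-1)/t\leqslant\sigma^2(\ell-1)^2$. Adding up the messages gives the following.

\begin{proposition}\label{prop:pm}
For $0<\sigma\leqslant1$, we have $c(\PM_n,\sigma^2)\leqslant n/2+O(\sigma^{-1}\sqrt n\lg n)$.
\end{proposition}

\section{The size that low variance forces}\label{sec:lower}

We now encode Alice's set by \emph{labels} $x_v\in\{\pm1\}$, with $x_v=1$ meaning $v\in U$. A set is \emph{monochromatic} if all its labels agree. We write $x^A$ for $x$ with the labels in $A$ flipped.

\subsection{The perfect matching polytope}

Suppose that a protocol leaves the common label of many edges of $M$ uncertain. It reveals only a few bits per edge about $M$, so it must also tolerate the flipping of many pairs that are not edges of $M$. Such a flip makes the slack positive, which contradicts small variance.

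\begin{theorem}\label{thm:pm}
For fixed $0<\sigma<1$ and all sufficiently large even $n$,
\[
c(\PM_n,\sigma^2)\geqslant\left(\frac12-\frac2{\ln(1/\sigma)}\right)n.
\]
Consequently, $c(\PM_n,\sigma^2)=(\frac12+o(1))n$ if $\sigma\to0$ and $\sigma\sqrt n/\lg n\to\infty$. Moreover, $c(\PM_n,0)=n-O(\lg n)$.
\end{theorem}

\begin{proof}
Consider a protocol of complexity $c$ and normalized variance at most $\sigma^2$. Put $r=2^{c+2}$ and $m=n/2-1$. Choose a uniformly random ordered perfect matching $e_1,\dots,e_m$ of $[2m]$, and give both ends of $e_i$ the label $y_i$, where the $y_i$ are independent uniform signs. Complete $M$ by the edge $\{n-1,n\}$, with $n-1\in U$ and $n\notin U$. The slack is zero, so $\Pi\in\cZ$.

Let $\Gamma_i=(x,e_{i+1},\dots,e_m)$. Let $\bar a_i$ be the function of the labels on $e_1\cup\dots\cup e_i$ obtained by averaging $a_\Pi$ over all choices of $y_{i+1},\dots,y_m$. For a pair $e\subseteq e_1\cup\dots\cup e_i$, put
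\[
w_i(e)=h\left(\frac{\bar a_i(x^e)}{\bar a_i(x)+\bar a_i(x^e)}\right),
\]
where $h$ is the binary entropy in bits. The function $w_i$ is determined by $(\Gamma_i,\Pi)$. By Bayes' rule, $\E w_i(e_i)$ is the entropy in bits of $y_i$ given $e_1,\dots,e_m$, $y_1,\dots,y_{i-1}$ and $\Pi$. The chain rule therefore gives
\begin{equation}\label{eq:pm1}
\sum_{i=1}^m\E w_i(e_i)\geqslant m-\lg r.
\end{equation}

Now draw a pair $e'$ from the conditional law of $e_i$ given $\Gamma_i$, using fresh randomness. If a label occurs $2k$ times on $e_1\cup\dots\cup e_i$, then with probability $k/i$ the pair $e'$ is a uniform pair of these $2k$ vertices. Hence $\PP(e'\in M)\leqslant2/i$.

If $e'\notin M$, flipping its two labels gives an input of slack $2$. By Lemma~\ref{lem:outcomes}, $\cZ$ has probability at most $\sigma^2$ on such an input. Fix $e_1,\dots,e_m$, $y_1,\dots,y_i$ and $e'\notin M$. Then $\bar a_i(x^{e'})/\bar a_i(x)$ is the likelihood ratio of the outcome $\Pi$ between the flipped and the original input. As $\Pi\in\cZ$, its expectation is at most $\sigma^2$. Using $h(u)\leqslant2\sqrt u$ and Jensen's inequality, we get $\E w_i(e')\leqslant2\sigma+2/i$.

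Let $\tau=\ln(1/\sigma)$, so that $e^{\tau w}-1\leqslant w/\sigma$ for $0\leqslant w\leqslant1$. Apply \eqref{eq:dv} to $\tau w_i$, comparing the law of $e_i$ given $(\Gamma_i,\Pi)$ with its law given $\Gamma_i$. After averaging, this gives
\[
\tau\,\E w_i(e_i)\leqslant\MI(\Pi;e_i\mid\Gamma_i)+2+\frac2{i\sigma}.
\]
The information terms sum to at most $\ln r$. With \eqref{eq:pm1} we obtain
\[
\tau(m-\lg r)\leqslant\ln r+2m+2(1+\ln m)/\sigma.
\]
Either $\lg r\geqslant m$, or the right side is at most $(3+o(1))m$. The first claim follows in both cases. The second follows from monotonicity in $\sigma$ and Proposition~\ref{prop:pm}.

If $\sigma=0$, the indicator matrix of the zeros of $\PM_n$ equals $\sum_{\pi\in\cZ}a_\pi b_\pi$, so it has rank at most $r$. Restrict it to the inputs with the fixed crossing edge $\{n-1,n\}$ as above. The column of a matching is then the tensor product, over its other edges, of $2\times2$ identity matrices. Over $\mathbb C$, the identity is congruent to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A change of basis at each vertex thus turns the column into the indicator of the labelings in which every edge is crossing.

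Consider the matchings of $[2m]$ given by well-formed strings of parentheses. For each of them, the lexicographically first such labeling is the string itself. Their columns are therefore linearly independent, and $r\geqslant\binom{2m}m/(m+1)$. Conversely, Alice can send $U$ with $n$ bits.
\end{proof}

\subsection{The spanning tree polytope}

Our hard trees consist mostly of short paths, each lying entirely inside or entirely outside $U$. A protocol must notice a single flipped label with probability about $p=1/(1+\sigma^2)$. Informally, it can do so only on paths where it is sensitive to at least two labels. It is sensitive to few labels, so a path with $k\geqslant2$ sensitive vertices reveals about $(k-1)\lg(1/p)\geqslant\frac k2\lg(1/p)$ bits about the tree. Covering $pn$ vertices then costs $\frac12pn\lg(1/p)$ bits. The proof makes this count precise, with all errors of order $o(p)$.

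Fix an integer $D\geqslant4$, and a protocol for $\ST_n$ of complexity $c$ and normalized variance at most $\sigma^2$. Put
\[
\gamma=\frac{(c+2)\ln2}n,\qquad\lambda=\ln\frac1\gamma,\qquad\eta=\lambda^{-2},\qquad\kappa=\gamma^{1-1/(2D)}.
\]
There are at most $e^{\gamma n}$ outcomes. Up to Proposition~\ref{prop:key}, we assume that $\gamma$ is sufficiently small in terms of $D$. By \eqref{eq:rank} we have $\gamma n\geqslant\ln n$, so $n$ is large and $e^{-\gamma n}\leqslant\gamma$. The letter $C$ denotes constants depending only on $D$. The constants in $O(1/D)$ are absolute.

\subsubsection{A random instance}

Let $L=\lfloor(n-1)/(D+1)\rfloor$. Choose, uniformly at random, disjoint ordered $D$-tuples $B_1,\dots,B_L$ of distinct vertices of $[n-1]$, called \emph{blocks}. The remaining vertices of $[n-1]$ form the \emph{hidden set} $H$, and $|H|\geqslant L$. Each block independently gets a \emph{type}: it is \emph{free} with probability $1/D$, and \emph{tied} otherwise.

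The tree $T$ contains the path $n,v_1,\dots,v_D$ for each tied block $(v_1,\dots,v_D)$. The hidden vertices and the vertices of free blocks are leaves adjacent to $n$. Each tied block receives one uniform label, shared by its vertices. All other vertices of $[n-1]$ receive their own uniform labels, and all these choices are independent. We put $n\in U$. The slack of $(U,T)$ is zero. Note that $T$ does not show which of the leaves adjacent to $n$ are hidden.

Let $\Theta$ consist of $H$ and the labels outside $H$. For $A\subseteq[n-1]\setminus H$, we define a density $\nu_A$ on $\{\pm1\}^A$ as follows. In the function $a_\Pi$, fix the labels outside $A\cup H$ to their actual values, average over the labels of $H$, and scale the result to have mean $1$. If the mean is zero, put $\nu_A=1$. Thus $\nu_A$ is determined by $(\Pi,\Theta)$, and its definition does not use the actual labels of $A$.

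For a $D$-tuple $B$ outside $H$, with $z$ ranging over the two constant labelings of $B$, put
\[
s(B)=\frac12\sum_z\nu_B(z),\qquad
\Delta(B)=\frac1{2D}\sum_z\sum_{v\in B}\big(\nu_B(z)-\nu_B(z^v)\big),\qquad
\rho(B)=\sum_{|I|\geqslant2}|\hat\nu_B(I)|.
\]
Then $s(B)=\sum_{|I|\text{ even}}\hat\nu_B(I)$ and $\Delta(B)=\sum_{|I|\text{ even}}\frac{2|I|}D\hat\nu_B(I)$. Hence
\begin{equation}\label{eq:rho}
|s(B)-1|\leqslant\rho(B),\qquad|\Delta(B)|\leqslant2\rho(B).
\end{equation}
We omit the argument when $B=B_1$.

Let $\PP_\ti$ be the law of the experiment conditioned on $B_1$ being tied. Let $\PP_\fr$ be its law conditioned on $B_1$ being free and monochromatic. In the starred laws $\PP^*_\ti$ and $\PP^*_\fr$, the labels of $B_1$ are replaced by independent uniform signs before the protocol is run. Suppose that $g$ is a function of $\Pi$ and of the instance apart from the labels of $H\cup B_1$. For either starred law, Bayes' rule gives
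\begin{equation}\label{eq:bayes}
\E^*[g\mid x|_{B_1}=z]=\E^*[g\,\nu_{B_1}(z)].
\end{equation}
In particular, $\E_\ti g=\E^*_\ti[sg]$ and $\E_\fr g=\E^*_\fr[sg]$.

Among the $2D$ ways of flipping one label in a constant labeling of a tied block, $2D-2$ disconnect $T[U]$. A flip in a free block never does. Writing $\one_\cZ$ for the indicator of $\Pi\in\cZ$, Lemma~\ref{lem:outcomes} and \eqref{eq:bayes} yield
\begin{equation}\label{eq:start}
\E^*_\ti[\one_\cZ\Delta]\geqslant(1-1/D)p,\qquad\E^*_\fr[\one_\cZ\Delta]=0.
\end{equation}

We will use the following observation twice. Let $\Gamma$ be data about an instance that determine $T$, a vertex set $W$ and the labels outside $W$, and given which the labels of $W$ are uniform. Given also $\Pi$, these labels have a density $f$ proportional to $a_\Pi$. An outcome $\pi$ has conditional probability at most $\E[a_\pi\mid\Gamma]$, and its density is at most the reciprocal of this number. Summing over outcomes, we get for every $j\geqslant1$
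\begin{equation}\label{eq:mass}
\PP\big(\max f>e^{(j+1)\gamma n}\big)\leqslant e^{-j\gamma n}\leqslant\gamma^j.
\end{equation}

\subsubsection{Weak correlations}

By comparing tied blocks with free ones, we show that blocks with $\rho\leqslant\eta$ contribute little to \eqref{eq:start}.

\begin{lemma}\label{lem:weak}
We have $\E^*_\ti[\one_\cZ\one_{\rho\leqslant\eta}\Delta]\leqslant C\eta\gamma$ and $\PP_\ti(\rho>\eta)\leqslant C\gamma$.
\end{lemma}

\begin{proof}
Under $\PP^*_\fr$, condition on $T$, on $W=H\cup B_1$, on the labels outside $W$, and on $\Pi$. Let $f$ be the density of the labels of $W$. The block $B_1$ is still a uniform $D$-tuple in $W$, and $\hat\nu_{B_1}(I)=\hat f(I)$ for $I\subseteq B_1$. A given $k$-subset of $W$ lies in $B_1$ with probability at most $C/n^k$. If $f\leqslant e^{3\gamma n}$, Lemma~\ref{lem:fourier}(i) therefore bounds the conditional mean of $\rho^2$ by $C\sum_{k=2}^D\gamma^k$. Since always $\rho\leqslant2^D$, inequality \eqref{eq:mass} with $j=2$ gives
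\begin{equation}\label{eq:second}
\E^*_\fr\rho^2\leqslant C\gamma^2.
\end{equation}

Next, let $\Omega=(\Theta,B_1,\dots,B_L)$ in the unconditioned experiment. The types are independent given $\Omega$, and the blocks play symmetric roles. Hence $\MI(\Pi;\text{type of }B_1\mid\Omega)\leqslant\gamma n/L$.

The event that $B_1$ is monochromatic is determined by $\Omega$ and has probability at least $1/2$. On this event the type of $B_1$ is independent of $\Omega$, and each type has probability at least $2^{-D}/D$. Consequently, the laws of $(\Omega,\Pi)$ under $\PP_\ti$ and $\PP_\fr$ both have relative entropy at most $C\gamma$ with respect to their mixture. By the triangle inequality, their Hellinger distance $d$ satisfies $d^2\leqslant C\gamma$.

Let $\psi=\one_\cZ\Delta/s$ if $\rho\leqslant\eta$, and $\psi=0$ otherwise. The first quantity in the lemma is $\E_\ti\psi$. From \eqref{eq:rho}, \eqref{eq:start} and \eqref{eq:second} we get
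\[
|\psi|\leqslant4\eta,\qquad\E_\fr\psi^2\leqslant8\,\E^*_\fr\rho^2\leqslant C\gamma^2,\qquad
\E_\fr\psi=-\E^*_\fr[\one_\cZ\one_{\rho>\eta}\Delta]\leqslant C\gamma^2/\eta.
\]
By \eqref{eq:hel}, $\E_\ti\psi\leqslant C(\gamma^2/\eta+\eta\gamma+\gamma^{3/2})\leqslant C\eta\gamma$. Also $\PP_\fr(\rho>\eta)\leqslant2^D\,\E^*_\fr\rho^2/\eta^2\leqslant\gamma$, so \eqref{eq:hel} gives the second claim.
\end{proof}

\subsubsection{Sensitive vertices}

For $A\subseteq[n-1]\setminus H$ with $|A|<D$, let $K(A)$ be the set of vertices $v\in[n-1]\setminus(H\cup A)$ such that
\[
|\hat\nu_{A\cup\{v\}}(I)|>2^{-D}\eta\quad\text{for some }I\ni v.
\]
We think of these vertices as \emph{sensitive} relative to $A$. The set $K(A)$ is determined by $A$ and $(\Pi,\Theta)$.

\begin{lemma}\label{lem:few}
Let $A$ consist of the vertices of $B_1$ in a fixed set of fewer than $D$ positions, possibly none. Then $\PP_\ti(|K(A)|>\kappa n)\leqslant C\gamma^2$.
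\end{lemma}

\begin{proof}
Modify $\PP_\ti$ by resampling the labels of $A$ uniformly before the protocol is run, and call the result $\PP'$. Since $\PP_\ti\leqslant2^D\PP'$, it suffices to work with $\PP'$. Write $K=K(A)$, and let $F$ be the union of the free blocks.

We first show that if $K$ is large, then so is $K\cap F$. Given $\Omega=(\Theta,B_1,\dots,B_L)$, the blocks $B_2,\dots,B_L$ are free independently, each with probability at least $2^{-D}/D$. For a fixed outcome $\pi$, the corresponding set $K$ is determined by $\Omega$. If $|K|>\kappa n$, it meets at least $\kappa n/D-1$ of these blocks. By Chernoff's bound and a union bound over $\pi$, there is $\beta=\beta(D)>0$ with
\begin{equation}\label{eq:transfer}
\PP'\big(|K|>\kappa n,\ |K\cap F|<\beta\kappa n\big)\leqslant e^{\gamma n-\beta\kappa n}\leqslant\gamma^2.
\end{equation}

It remains to bound $|K\cap F|$. Let $j=5D$. When $|F|\geqslant j$, choose distinct vertices $u_1,\dots,u_j\in F$ uniformly at random, and put $W=H\cup\{u_1,\dots,u_j\}$. Let $\mathcal A$ be the event that these vertices exist and all lie in $K$. Since $\beta\kappa n\geqslant2j$,
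\begin{equation}\label{eq:moment}
\PP'(\mathcal A)\geqslant(\beta\kappa/2)^j\,\PP'(|K\cap F|\geqslant\beta\kappa n).
\end{equation}

For $J\subseteq[j]$, put $W_J=A\cup H\cup\{u_i:i\notin J\}$. Let $\Gamma_J$ consist of $T$, $A$, $W$, $(u_i)_{i\in J}$ and the labels outside $W_J$. Given $\Gamma_J$, the labels of $W_J$ are uniform. Each $u_i$ with $i\notin J$ is uniform in $W_J\setminus A$ and independent of these labels, so it remains uniform when we also condition on $\Pi$.

Let $f_J$ be the density of the labels of $W_J$ given $(\Gamma_J,\Pi)$. Let $Q_J$ be the union of all sets $I$ with
\[
|I|\leqslant D+j\qquad\text{and}\qquad|\hat f_J(I)|>2^{-2D-j-1}\eta.
\]
By \eqref{eq:mass} and Lemma~\ref{lem:fourier}(ii), $|Q_J|\leqslant C\gamma n/\eta^2$ except with probability $\gamma^j$.

We claim that on $\mathcal A$, for every $J\subsetneq[j]$, some $u_i$ with $i\notin J$ lies in $Q_J$. Suppose not. Averaging $f_J$ over the labels of $H$ leaves the terms $\hat f_J(I)\chi_I$ with $I\subseteq W_J\setminus H$. The terms with $I\subseteq A$ form a function of the labels of $A$ with mean $1$. The coefficients of the other terms have total absolute value at most $2^{-D-1}\eta$. Now take any $i\notin J$. We obtain $\nu_{A\cup\{u_i\}}$ by fixing the labels of the other sampled vertices and dividing by the resulting mean, which is at least $1/2$. Its Fourier coefficients at sets containing $u_i$ are thus at most $2^{-D}\eta$ in absolute value. So $u_i\notin K$, a contradiction.

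On $\mathcal A$ we can therefore order $[j]$ so that each $u_i$ lies in $Q_J$, where $J$ is the set of indices preceding $i$. For a fixed order, reveal $(\Gamma_J,\Pi)$ as $J$ grows. As long as $Q_J$ obeys the size bound, the next vertex falls in $Q_J$ with conditional probability at most $|Q_J|/|H|\leqslant C\gamma/\eta^2$. Hence
\[
\PP'(\mathcal A)\leqslant j!\,\big(j\gamma^j+(C\gamma/\eta^2)^j\big).
\]
By \eqref{eq:moment},
\[
\PP'(|K\cap F|\geqslant\beta\kappa n)\leqslant C\left(\frac{\gamma}{\eta^2\kappa}\right)^j=C\gamma^{5/2}\lambda^{20D}\leqslant\gamma^2.
\]
Together with \eqref{eq:transfer}, this proves the lemma.
\end{proof}

\subsubsection{Strong correlations}

We define the \emph{weight} $w(B)$ of a $D$-tuple $B$ outside $H$. It is $|B\cap K(\varnothing)|$ if $\rho(B)>\eta$ and each of the sets $K(\varnothing)$ and $K(B\setminus\{v\})$, $v\in B$, has at most $\kappa n$ elements. Otherwise it is zero. The function $w$ is determined by $(\Pi,\Theta)$. The next lemma is the source of the leading constant.

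\begin{lemma}\label{lem:strong}
We have $\E_\ti w(B_1)/D\leqslant(2+O(1/D))\gamma/\lambda$.
\end{lemma}

\begin{proof}
For $k\geqslant1$, at most $C\kappa^{\max\{k,2\}}n^D$ tuples have weight $k$. For $k\geqslant2$ this follows from $|K(\varnothing)|\leqslant\kappa n$. Suppose that $w(B)=1$, with $B\cap K(\varnothing)=\{u\}$. Since $\rho(B)>\eta$, some set $I$ with $|I|\geqslant2$ has $|\hat\nu_B(I)|>2^{-D}\eta$. Any $v\in I\setminus\{u\}$ lies in $K(B\setminus\{v\})$. Choosing $u$ first and $v$ last, we have at most $\kappa n$ choices for each, which proves the bound for $k=1$.

Put $\tau=\frac12(1-1/D)\ln(1/\kappa)$, so that $(\kappa e^\tau)^2=\kappa^{1+1/D}$. Then
\begin{equation}\label{eq:mgf}
\sum_B\big(e^{\tau w(B)}-1\big)\leqslant C\kappa^{1+1/D}n^D\leqslant C\gamma^{1+1/(4D)}n^D.
\end{equation}

Consider the unconditioned experiment, and let $L'=\lfloor(1-1/D)L\rfloor$. Let $\Xi$ consist of $\Theta$ and, for each index $i$, the type of $B_i$ and its sequence of $D$ labels. Given $\Xi$, the blocks are filled with vertices of the prescribed labels, uniformly and without replacement.

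Let $\mathcal E$ be the event that the last $L-L'$ blocks contain at least $(L-L')/4$ vertices of each label. It is determined by $\Xi$. By Chernoff's bound it fails with probability at most $2e^{-n/C}\leqslant\gamma^2$. On $\mathcal E$, and for $i\leqslant L'$, each possible value of $B_i$ has probability at most $C/n^D$ given $\Xi_i=(\Xi,B_1,\dots,B_{i-1})$.

Apply \eqref{eq:dv} to the function $\tau w\,\one_{\mathcal E}\one_{B_i\text{ tied}}$, comparing the law of $B_i$ given $(\Xi_i,\Pi)$ with its law given $\Xi_i$. After averaging, \eqref{eq:mgf} and the symmetry of the blocks give
\[
\tau\big((1-1/D)\,\E_\ti w(B_1)-D\gamma^2\big)\leqslant\MI(\Pi;B_i\mid\Xi_i)+C\gamma^{1+1/(4D)}.
\]
By the chain rule, the information term is at most $\gamma n/L'$ for some $i\leqslant L'$. The lemma follows, because $n/L'=(1+O(1/D))D$ and $\tau=(\frac12-O(1/D))\lambda$.
\end{proof}

\subsubsection{The tradeoff}

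\begin{proposition}\label{prop:key}
If $\gamma$ is sufficiently small in terms of $D$, then $p\leqslant(2+O(1/D))\gamma/\ln(1/\gamma)$.
\end{proposition}

\begin{proof}
For a constant labeling $z$ of $B_1$, let $N(z)$ be the number of $v\in B_1$ with $\nu_{B_1}(z^v)<(1-\eta)\nu_{B_1}(z)$. Then
\[
\Delta\leqslant\frac12\sum_z\nu_{B_1}(z)\left(\eta+\frac{N(z)}D\right).
\]
When $z$ is the actual labeling of $B_1$, every vertex $v$ counted by $N(z)$ has $|\hat\nu_{\{v\}}(\{v\})|>\eta/2$, and so lies in $K(\varnothing)$. By \eqref{eq:bayes} and Lemmas~\ref{lem:weak} and~\ref{lem:few},
\[
\E^*_\ti[\one_\cZ\one_{\rho>\eta}\Delta]
\leqslant\E_\ti\left[\one_{\rho>\eta}\left(\eta+\frac{|B_1\cap K(\varnothing)|}D\right)\right]
\leqslant C\eta\gamma+C\gamma^2+\frac{\E_\ti w(B_1)}D.
\]
Add the first bound of Lemma~\ref{lem:weak}, and apply \eqref{eq:start} and Lemma~\ref{lem:strong}. This gives
\[
(1-1/D)p\leqslant(2+O(1/D))\frac\gamma\lambda+C\frac\gamma{\lambda^2}.
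\]
The last term is at most $\gamma/(D\lambda)$ for small $\gamma$.
\end{proof}

\begin{theorem}\label{thm:st}
Uniformly over $n\geqslant3$ and $\sigma^2\geqslant0$,
\[
c(\ST_n,\sigma^2)=\Theta\left(\lg n+\frac{n\lg(2+\sigma^2)}{1+\sigma^2}\right).
\]
If $\sigma^2\to\infty$ and $\sigma^2=o(n)$, then
\[
c(\ST_n,\sigma^2)=\left(\frac12+o(1)\right)\frac{n\lg\sigma^2}{\sigma^2}.
\]
\end{theorem}

\begin{proof}
The upper bounds are Propositions~\ref{prop:simple} and~\ref{prop:sharp}. For the lower bounds, fix $D$ and suppose that $p=1/(1+\sigma^2)$ is sufficiently small in terms of $D$. If $\gamma<p\ln(1/p)$, then Proposition~\ref{prop:key} applies, and $\ln(1/\gamma)\geqslant(1-1/D)\ln(1/p)$. So in every case $\gamma\geqslant(\frac12-O(1/D))\,p\ln(1/p)$, that is,
\[
c+2\geqslant\left(\frac12-O(1/D)\right)\frac{n\lg(1+\sigma^2)}{1+\sigma^2}.
\]
As $D$ is arbitrary, the second statement follows. For one large fixed $D$, this inequality and \eqref{eq:rank} prove the first statement for all $\sigma$ above an absolute constant $\sigma_0$. For $\sigma\leqslant\sigma_0$, monotonicity gives $c(\ST_n,\sigma^2)\geqslant c(\ST_n,\sigma_0^2)=\Omega(n)$.
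\end{proof}

\begin{cor}
There is a protocol of complexity $O(\lg n)$ that computes $\ST_n$ in expectation with normalized variance at most $\sigma^2=\sigma^2(n)$ if and only if $\sigma^2=\Omega(n)$.
\end{cor}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:simple}. Conversely, Theorem~\ref{thm:st} first gives $\sigma^2=\Omega(n/\lg n)$. Hence $\lg(2+\sigma^2)=\Omega(\lg n)$, and a second application gives $\sigma^2=\Omega(n)$.
\end{proof}

\section{Concluding remarks}

The lower bounds use the height of a protocol only to count its outcomes. They therefore also bound the logarithm of the number of nodes, however unbalanced the tree is. They use the variance only through the probability of a nonzero output, so they hold for every nonnegative matrix with the same support as $\ST_n$ or $\PM_n$.

Two questions remain open. For the spanning tree polytope, Theorem~\ref{thm:st} gives the order of magnitude but not the leading constant when $\sigma^2=O(1)$ or $\sigma^2=\Theta(n)$. For the perfect matching polytope, we have not been able to remove the hypothesis of small variance from Theorem~\ref{thm:pm}. By Theorem~\ref{thm:ffgt}, doing so would show that its extension complexity is $2^{(1/2+o(1))n}$. What we have shown is that any family of protocols with a smaller exponent must have normalized variance bounded away from zero.

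\end{document}
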